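\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\defas}{\mathrel{\mathop:}=}
\newcommand{\ImPart}{\mathop{\mathrm{Im}}}
\newcommand{\RePart}{\mathop{\mathrm{Re}}}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\begin{document}

\title[The Lambert-W solution of the $\Phi^4$-model]{A short proof of the
Lambert-W solution of the noncommutative $\Phi^4$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Panzer and Wulkenhaar expressed the 2-point function of the noncommutative
$\lambda\phi^4_2$-model through Lambert's $W$-function. We prove their theorem
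from Cauchy's formula and a symmetry argument, without resummation, cut-off or
the theory of singular integral equations. We also show that the radius of
convergence $1/\log 4$ stated in that theorem belongs to the logarithm of the
2-point function. For the function itself the radius is $1$.
\end{abstract}

\maketitle

\section{Introduction}

The planar 2-point function of the $\lambda\phi^4$-model on the Moyal plane
obeys a closed Dyson-Schwinger equation. We give a short proof of its solution,
which is due to Panzer and Wulkenhaar \cite[Theorem~1]{PW}. With
$\R_+=[0,\infty)$ and $W_0$ the principal branch of the Lambert function, the
result is

\begin{Theorem}\label{thm:main}
For every $\lambda>0$, the equation
\begin{align}
(1+a+b)G_\lambda(a,b)=1
&+\lambda\int_0^\infty\!\td p\,\Big(\frac{G_\lambda(p,b)-G_\lambda(a,b)}{p-a}
+\frac{G_\lambda(a,b)}{1+p}\Big)\nonumber\\
&+\lambda\int_0^\infty\!\td q\,\Big(\frac{G_\lambda(a,q)-G_\lambda(a,b)}{q-b}
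+\frac{G_\lambda(a,b)}{1+q}\Big)\label{eq:DSE}\\
&-\lambda^2\int_0^\infty\!\td p\int_0^\infty\!\td q\;
\frac{G_\lambda(a,b)G_\lambda(p,q)-G_\lambda(a,q)G_\lambda(p,b)}{(p-a)(q-b)}
\nonumber
\end{align}
on $\R_+\times\R_+$ has the real, symmetric solution
\begin{align}
G_\lambda(a,b)&=\frac{(1+a+b)\exp N_\lambda(a,b)}{(a+s_b)(b+s_a)},
\qquad s_a=\lambda W_0\big(\tfrac1\lambda e^{(1+a)/\lambda}\big),
\label{eq:G}\\
N_\lambda(a,b)&=\frac1{2\pi\iu}\int_{-\infty}^\infty\!\td t\,
\log\Big(1-\frac{\lambda\log(\frac12-\iu t)}{a+\frac12+\iu t}\Big)
\frac{\partial}{\partial t}
\log\Big(1-\frac{\lambda\log(\frac12+\iu t)}{b+\frac12-\iu t}\Big).
\label{eq:N}
\end{align}
Solution and equation continue holomorphically in $\lambda$ to a domain
$\Omega$, independent of $a,b$, which contains the interval
$(-\frac1{\log4},\infty)$ and the disc $|\lambda|<\frac1{\log4}$. In particular
the Taylor series of $G_\lambda$ converges on this disc. No other solution of
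\eqref{eq:DSE} is analytic at $\lambda=0$.
\end{Theorem}

As in \cite{PW}, a solution is understood to be analytic at $\lambda=0$ if it is
given by a power series in $\lambda$ which can be inserted into \eqref{eq:DSE}
and integrated term by term.

One clause needs a correction. In \cite{PW} the number $1/\log4$ is said to be
\emph{equal} to the radius of convergence of $G_\lambda$. This is true of
$N_\lambda$, but the singularity of $N_\lambda$ responsible for it is only a
zero of $G_\lambda$. The sharp statement is

\begin{Proposition}\label{prop:radius}
The largest disc on which the Taylor series of $N_\lambda(a,b)$ converges for
all $a,b\geq0$ has radius $1/\log4$. The corresponding disc for
$G_\lambda(a,b)$ has radius $1$.
\end{Proposition}

Equation \eqref{eq:DSE} is a symmetrised form of an equation of Grosse and
Wulkenhaar \cite{GW09,GW14}. The latter is linear in $G_\lambda$ once the
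one-variable function
\begin{equation}\label{eq:J}
J(a)\defas\lambda\int_0^\infty\!\td q\,\Big(G_\lambda(a,q)-\frac1{1+q}\Big)
\end{equation}
is prescribed. The difficulty is self-consistency: the solution of the linear
equation has to reproduce $J$. In \cite{PW} the problem is reduced to Carleman
equations for an angle function, whose perturbation series is guessed, resummed
and verified with the Lagrange-B\"urmann formula. Grosse, Hock and Wulkenhaar
\cite{GHW} treat general spectral measures. They evaluate the necessary contour
integrals at finite cut-off, again by Lagrange-B\"urmann inversion, and then
renormalise. For finite matrices, Sch\"urmann and Wulkenhaar \cite{SW} found an
algebraic proof which uses Cauchy matrices and checks self-consistency pole by
pole.

Our proof never computes the integral \eqref{eq:J}. Cauchy's formula shows that
\eqref{eq:G} solves the linear equation with an explicit function $I$ in place
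of $J$. The difference of the two sides of \eqref{eq:DSE} is then
$(I(a)-J(a))G_\lambda(a,b)$. This has to be symmetric in $a$ and $b$, so $I-J$
is constant, and the constant is seen to be zero as $a\to\infty$.

Several ingredients are borrowed. The change of variables $a\mapsto s_a$ and the
function $I$ come from \cite{PW}. The relation between the symmetric and the
unsymmetric equation, and the univalence argument for the change of variables,
appear in \cite{GHW}. The exponential of a Cauchy integral is the classical
solution of a scalar boundary value problem \cite{Gakhov}, and our products over
preimages are analogues of those in \cite{GHW,SW}. The symmetry of the 2-point
function is used in \cite{GW14} to obtain a fixed point equation and in
\cite{SW} to cancel residues. No result of these papers is assumed below.

In sec.~\ref{sec:hol} we define $\Omega$ and prove the one estimate for
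$G_\lambda$ that we need. The linear equation is derived in
sec.~\ref{sec:linear}, and sec.~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}. Proposition~\ref{prop:radius} is proved in
sec.~\ref{sec:radius}.

\section{Holomorphic extension}\label{sec:hol}

All logarithms are principal, and we mostly drop the subscript $\lambda$. Let
$\ell_c$ be the line $\RePart s=c$, oriented upwards, and $\ell\defas\ell_{1/2}$.
Put
\[
h(s)\defas s-1+\lambda\log s,\qquad
f_a(s)\defas\frac{h(s)-a}{s-1-a}=1-\frac{\lambda\log s}{1+a-s}.
\]
For $\lambda>0$ and $a\geq0$, the number $s_a$ in \eqref{eq:G} is the solution
of $h(s)=a$ in $[1,\infty)$. Formula \eqref{eq:N} reads
\begin{equation}\label{eq:N2}
N(a,b)=\frac1{2\pi\iu}\int_\ell\log f_a(1-s)\;\td\log f_b(s).
\end{equation}
It is real for these parameters, since conjugation amounts to $t\mapsto-t$ in
\eqref{eq:N}.

Let $a\geq0$ and $0<\RePart s<1$. Then $|1+a-s|\geq|1-s|$, so that
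\begin{equation}\label{eq:k}
|f_a(s)-1|\leq|\lambda|\,k(\RePart s),\qquad\text{where}\quad
k(s)\defas\frac{\log s}{s-1}=\int_0^1\frac{\td\tau}{1-\tau+\tau s}.
\end{equation}
In the same strip,
\begin{equation}\label{eq:pos}
f_a(s)\notin(-\infty,0]\qquad\text{if }\lambda>0.
\end{equation}
Indeed, $f_a(s)>1$ for real $s$, and otherwise $h(s)-a$ and $s-1-a$ lie on the
same side of the real axis. Now define
\[
\Omega\defas\{\lambda\in\C\colon f_a(s)\notin(-\infty,0]
\text{ for all }a\geq0,\ s\in\ell\}.
\]
The values of $\frac{\log s}{1+a-s}$ which occur here form, together with $0$, a
compact set. Hence $\Omega$ is open and star-shaped about $0$. It contains all
$\lambda>0$ by \eqref{eq:pos}, and the disc $|\lambda|<1/\log4$ by \eqref{eq:k}
and $k(\frac12)=\log4$.

\begin{Lemma}\label{lem:hol}
For each closed disc $Q\subset\Omega$ there is an $\epsilon$-neighbourhood
$U\subset\C$ of $\R_+$ with the following properties. For $\lambda\in Q$ and
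$a\in U$, the function $h-a$ has exactly one zero $s_a$ in
$\RePart s\geq\frac12$. With this $s_a$, formula \eqref{eq:G} defines a
symmetric, zero-free, holomorphic function of $(\lambda,a,b)\in Q\times U^2$,
and uniformly on this set
\begin{equation}\label{eq:decay}
G(a,b)=\frac1{1+a+b}+\bigO(m^{-3/2}),\qquad m\defas1+|a|+|b|.
\end{equation}
\end{Lemma}

\begin{proof}
For $\lambda\in Q$, $a\geq0$ and $s\in\ell$, the values $f_a(s)$ stay in a
compact subset of $\C\setminus(-\infty,0]$. As $\partial_af_a(s)$ is bounded for
$\RePart a\geq-\frac14$, this remains true for $a\in U$ if $\epsilon<\frac14$ is
small. Moreover $f_a(s)\to1$ as $s\to\infty$. By the argument principle, $h-a$
has as many zeros to the right of $\ell$ as $s-1-a$, namely one. This zero is
simple, hence holomorphic in $(\lambda,a)$.

For $s\in\ell$ and $T=2+|\ImPart s|$ we have
\[
\log f_a(1-s)=\bigO\Big(\frac{\log T}{T+|a|}\Big),\qquad
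\frac{f_b'(s)}{f_b(s)}=\bigO\Big(\frac{\log T}{T^2}\Big).
\]
So $N$ is holomorphic and $N=\bigO(1/(1+|a|))$. Integration by parts in
\eqref{eq:N2}, followed by $s\mapsto1-s$, gives $N(a,b)=N(b,a)$. Therefore
$N=\bigO(1/m)$.

From $s_a=1+a-\lambda\log s_a$ we get $s_a=\bigO(1+|a|)$. Thus $a+s_b$ and
$b+s_a$ both equal $1+a+b+\bigO(\log2m)$, and their real parts exceed $\frac14$.
Since $|1+a+b|$ is comparable to $m$, we obtain \eqref{eq:decay}, even with error
$\bigO(m^{-2}\log2m)$.
\end{proof}

Let $A(a,b)$ be the first integral in \eqref{eq:DSE} and $D(a,b)$ the double
integral, both formed with this $G$. Their integrands are holomorphic, because
the numerators vanish at $p=a$ and, for $D$, also at $q=b$. By \eqref{eq:decay}
they are
\begin{equation}\label{eq:major}
\bigO\big((1+p)^{-2}\big)\qquad\text{and}\qquad
\bigO\big((1+p)^{-3/2}(1+q)^{-3/2}\big),
\end{equation}
locally uniformly in $(\lambda,a,b)$. Here we used
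$m\geq(1+|a|)^{1/2}(1+|b|)^{1/2}$, and the maximum principle near $p=a$ and
$q=b$. Consequently $A$ and $D$ are holomorphic in $(\lambda,a,b)$, and $D$ is
symmetric. Equation \eqref{eq:DSE} asserts the vanishing of the holomorphic and
\emph{symmetric} function
\begin{equation}\label{eq:Delta}
\Delta(a,b)\defas1+\lambda A(a,b)+\lambda A(b,a)-\lambda^2D(a,b)-(1+a+b)G(a,b).
\end{equation}

\section{A linear equation from Cauchy's formula}\label{sec:linear}

Fix $b\geq0$ and consider, for $0<c<1$ and $z\notin h(\ell_c)$, the Cauchy
integral
\[
E_c(z)\defas\frac1{2\pi\iu}\int_{\ell_c}\td s\;
\frac{h'(s)\log f_b(1-s)}{h(s)-z}.
\]
Its integrand is $\bigO(|s|^{-2}\log|s|)$ at infinity. If $\log f_b(1-s)$ is
holomorphic for $c\leq\RePart s\leq c'$, the residue theorem gives
\begin{equation}\label{eq:shift}
e^{E_{c'}(z)}=e^{E_c(z)}\prod_{\substack{h(\sigma)=z\\ c<\RePart\sigma<c'}}
f_b(1-\sigma),
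\end{equation}
where solutions $\sigma$ are counted with multiplicity.

\begin{Lemma}\label{lem:cauchy}
For $\lambda\in Q$ and $z\in U$ one has
$\displaystyle G(z,b)=\frac{e^{E_{1/2}(z)}}{b+s_z}$.
\end{Lemma}

\begin{proof}
Insert $\td\log f_z(s)=\big(\frac{h'(s)}{h(s)-z}-\frac1{s-1-z}\big)\td s$ into
the integral \eqref{eq:N2} for $N(b,z)$. The first term gives $E_{1/2}(z)$. In
the second, substitute $s\mapsto1-s$ and integrate by parts:
\[
N(b,z)-E_{1/2}(z)=-\frac1{2\pi\iu}\int_\ell\td s\;
\frac{f_b'(s)}{f_b(s)}\log(s+z)=\log(s_b+z)-\log(1+b+z).
\]
In the last step we closed the contour to the right, around the zero $s_b$ and
the pole $1+b$ of $f_b$. Now use \eqref{eq:G}.
\end{proof}

\begin{Proposition}\label{prop:linear}
For $\lambda>0$, $a>0$ and $b\geq0$ one has
\begin{equation}\label{eq:linear}
\big(1+a+b+I(a)\big)G(a,b)=1+\lambda A(a,b),\qquad
I(a)\defas-\lambda\log\frac{s_a(s_a-1)}{a}.
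\end{equation}
\end{Proposition}

\begin{proof}
On the half plane $\RePart s>0$ we have $\RePart h'>1$, hence
$|h(s)-h(s')|\geq|s-s'|$. Moreover $h$ maps $[1,\infty)$ onto $\R_+$ and
preserves the sign of the imaginary part. For $c\in\{\frac14,\frac12\}$ and
$z\notin\R_+\cup h(\ell_c)$ put
\[
F(z)\defas\begin{cases}
e^{E_c(z)}f_b(1-\sigma)&\text{if $z=h(\sigma)$ with $\RePart\sigma>c$,}\\
e^{E_c(z)}&\text{if there is no such $\sigma$.}
\end{cases}
\]
The two cases are separated by the curve $h(\ell_c)$, so $F$ is holomorphic where
it is defined. By \eqref{eq:pos} and \eqref{eq:shift}, both values of $c$ give the
same function. The two curves are at least $\frac14$ apart, so $F$ is holomorphic
on all of $\C\setminus\R_+$.

We claim that $F(z)\to1$ uniformly as $z\to\infty$. For each $z$ choose $c$ such
that $z$ has distance at least $\frac18$ from $h(\ell_c)$. As
$|\ImPart h(c+\iu t)-t|\leq\lambda\pi/2$, we have
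\[
|h(c+\iu t)-z|\geq\kappa\,(1+|t-\ImPart z|)
\]
with $\kappa>0$ independent of $z$ and $t$. The kernels $h'/(h-z)$ are therefore
bounded in $L^2(\td t)$, and as $z\to\infty$ they tend to zero uniformly on
bounded $t$-intervals. Since $\log f_b(1-s)$ is square integrable on $\ell_c$,
the Cauchy-Schwarz inequality gives $E_c(z)\to0$. In the first case of the
definition we also have $\sigma\to\infty$ and so $f_b(1-\sigma)\to1$. This proves
the claim.

For $z\in U\setminus\R_+$, Lemma~\ref{lem:cauchy} shows that
\begin{equation}\label{eq:F}
F(z)=\big(b+s_z-\lambda\log(1-s_z)\big)G(z,b).
\end{equation}
Hence $F(p+\iu0)-F(p-\iu0)=2\pi\iu\lambda G(p,b)$ for $p>0$, and $F$ has at most a
logarithmic singularity at $0$. Cauchy's formula for $F-1$ on the slit plane
yields, for $z\in U\setminus\R_+$,
\[
F(z)=1+\lambda\int_0^\infty\!\td p\;\frac{G(p,b)}{p-z}
=1+\lambda A(z,b)-\lambda\log(-z)\,G(z,b),
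\]
where we used $\int_0^\infty\td p\,(\frac1{p-z}-\frac1{1+p})=-\log(-z)$. Compare
with \eqref{eq:F} and let $z\to a$. Then $\log(1-s_z)-\log(-z)$ tends to
$\log\frac{s_a-1}a$, and $s_a=1+a-\lambda\log s_a$ gives \eqref{eq:linear}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Symmetry}
Let $\lambda,a,b>0$. We carry out the $p$-integration in $D(a,b)$ with the help
of \eqref{eq:linear}:
\begin{align*}
\lambda\int_0^\infty\!\td p\;\frac{G(a,b)G(p,q)-G(a,q)G(p,b)}{p-a}
&=G(a,b)\,\lambda A(a,q)-G(a,q)\,\lambda A(a,b)\\
&=(q-b)G(a,b)G(a,q)+G(a,q)-G(a,b).
\end{align*}
Multiply by $\lambda/(q-b)$ and integrate over $q$. With $J$ from \eqref{eq:J},
the result is
\[
\lambda^2D(a,b)=J(a)G(a,b)+\lambda A(b,a).
\]
Insert this and \eqref{eq:linear} into \eqref{eq:Delta} to get
\[
\Delta(a,b)=\big(I(a)-J(a)\big)G(a,b).
\]
Both $\Delta$ and $G$ are symmetric, and $G$ has no zeros. So $I(a)-J(a)=I(b)-J(b)$,
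that is, $I-J$ is constant. As $a\to\infty$ we have $s_a/a\to1$, and with
\eqref{eq:decay} we find
\[
I(a)=-\lambda\log(1+a)+o(1),\qquad J(a)=-\lambda\log(1+a)+\bigO(a^{-1/2}).
\]
The constant is therefore zero, and $\Delta=0$. By continuity and the identity
theorem, $\Delta(a,b)=0$ for all $a,b\geq0$ and all $\lambda\in\Omega$.

\subsection{Uniqueness}
Our solution is holomorphic for $|\lambda|<1/\log4$. Its Taylor series can be
integrated term by term, by Cauchy's formula for the coefficients and the
majorants \eqref{eq:major}. Conversely, let $\sum_n\lambda^nG_n(a,b)$ be any
solution analytic at $\lambda=0$. Every integral in \eqref{eq:DSE} carries a
factor $\lambda$. Comparing coefficients gives $G_0=1/(1+a+b)$ and expresses each
$G_n$ through $G_0,\dots,G_{n-1}$. So there is only one such solution, and
Theorem~\ref{thm:main} is proved.\qed

\section{Radius of convergence}\label{sec:radius}

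We prove Proposition~\ref{prop:radius} by moving the contour in
Lemma~\ref{lem:cauchy} to the left.

\subsection{Extension to the unit disc}
Fix $a,b\geq0$ and $0<r<1$. Since $k(1)=1$, there is $c_0\in(0,\frac12)$ with
$rk(1-c_0)<1$. Let $|\lambda|<r$. By \eqref{eq:k}, both $|f_a-1|$ and $|f_b-1|$
are less than $1$ on the strip $1-c_0\leq\RePart s<1$. Hence $\log f_b(1-s)$ is
holomorphic for $0<\RePart s\leq c_0$. Also, by the argument principle, $h-a$ has
exactly one zero $s_a$ in $\RePart s\geq1-c_0$, and it is holomorphic in
$\lambda$. Choose $c\in(0,c_0]$ such that $h-a$ has no zero on $\ell_c$, and
consider
\begin{equation}\label{eq:ext}
\frac{e^{E_c(a)}}{b+s_a}
\prod_{\substack{h(\sigma)=a\\ c<\RePart\sigma<1-c_0}}f_b(1-\sigma).
\end{equation}
The product is finite, and by \eqref{eq:shift} the expression does not depend on
$c$. It is holomorphic in $\lambda$: locally $c$ can be kept fixed, and the
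product is a polynomial in the power sums $\sum_\sigma f_b(1-\sigma)^n$, which
are the integrals of $\frac1{2\pi\iu}f_b(1-s)^n\,\td\log(h(s)-a)$ around a fixed
rectangle.

For small $\lambda$ take $c=c_0$. By \eqref{eq:k} the product is then empty and
$E_{c_0}(a)=E_{1/2}(a)$, so \eqref{eq:ext} equals $G_\lambda(a,b)$ by
Lemma~\ref{lem:cauchy}. As $r$ was arbitrary, $G_\lambda(a,b)$ extends
holomorphically to $|\lambda|<1$.

\subsection{Sharpness}
Let $a=0$ and $-1<\lambda<0$, and write $h(s)=(s-1)(1+\lambda k(s))$. The
integral in \eqref{eq:k} shows that $k(s)$ is real only for real $s$, and that
$k'<0$ on $(0,\infty)$, with $k(0+)=\infty$. So besides $s_0=1$, the only zero of
$h$ in $\RePart s>0$ is the simple zero $\sigma\in(0,1)$ with
$k(\sigma)=-1/\lambda$. For small $c$, formula \eqref{eq:ext} becomes
\begin{equation}\label{eq:a0}
G_\lambda(0,b)=\frac{e^{E_c(0)}}{1+b}\,f_b(1-\sigma).
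\end{equation}

At $\lambda=-1/\log4$ we have $\sigma=\frac12$ and
$f_0(1-\sigma)=1+\lambda k(\frac12)=0$. Thus $G_\lambda(0,0)$ vanishes there. On
the disc $|\lambda|<1/\log4$, every $N_\lambda(a,b)$ is holomorphic and
$G_\lambda(0,0)=\exp N_\lambda(0,0)$. Hence $N_\lambda(0,0)$ is unbounded on this
disc, and its radius of convergence is exactly $1/\log4$.

Finally, take $b$ so large that $|f_b(1-s)-1|\leq\frac12$ for
$0<\RePart s\leq\frac12$ and $|\lambda|\leq1$. As $\lambda$ decreases to $-1$ we
have $\sigma\to1$, so by \eqref{eq:shift} we may take $c=\frac12$ in
\eqref{eq:a0}. The integral $E_{1/2}(0)$ has a finite limit, because $h$ has no
zero on $\ell$ at $\lambda=-1$. On the other hand,
\[
f_b(1-\sigma)=1-\frac{\lambda\log(1-\sigma)}{b+\sigma}\longrightarrow-\infty.
\]
So $G_\lambda(0,b)$ is unbounded on the unit disc, and its radius of convergence
is exactly $1$. This proves Proposition~\ref{prop:radius}.\qed

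\section{Discussion}

\subsection{Branches}
For complex $\lambda$, the value $s_a$ lies on different branches of the Lambert
function in different regions, which are described in \cite{PW}. We did not need
this description, because throughout $\Omega$ the value $s_a$ is the only
solution of $h(s)=a$ to the right of $\ell$. We do not claim that $\Omega$ is the
largest domain on which \eqref{eq:DSE} holds.

\subsection{Uniqueness}
Like \cite{PW}, we prove uniqueness among solutions analytic at $\lambda=0$. The
argument says nothing about other solutions at a fixed value of $\lambda$.

\end{document}
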